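\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\PP}{{\cal P}}
\newcommand{\EE}{{\cal E}}

\begin{document}

\begin{center}
{\Large\bf Supermassive black holes formed in single-field inflation\\[3pt]
with a power spectrum at the CMB level}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a single canonical scalar field can produce primordial black holes massive and numerous enough to seed the supermassive black holes at high redshifts, while the curvature power spectrum never exceeds about $10^{-8}$. In our model the inflaton accelerates down a steep slope and then meets a very narrow barrier. The speed at which a patch arrives is set by the Laplacian of the ordinary slow-roll curvature perturbation. Almost all patches cross the barrier with a negligible delay. A few are reflected, never stop inflating, and become black holes. We obtain the spectrum, abundance, mass function and correlation function in closed form, and we bound the vacuum fluctuations amplified by the barrier. The $\mu$ distortion is at most about $10^{-7}$, more than 400 times below the COBE/FIRAS limit, and the black holes have no appreciable initial clustering. The model needs a finely tuned barrier and a low energy scale. It also predicts a cutoff of the spectrum, which restricts the mean initial mass to roughly $10^8M_\odot$ or less.
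\end{abstract}

\section{Introduction}

Quasars at $z\gtrsim6$ host supermassive black holes (SMBHs) of up to $10^{10}M_\odot$ \cite{Wu}. JWST has added the little red dots, which have a comoving density of about $10^{-4}\,{\rm Mpc}^{-3}$ and may contain black holes of $10^6M_\odot$ or more \cite{Matthee,Balaji}. How these objects were assembled so early is not settled, and primordial black holes (PBHs) \cite{CarrHawking} are one candidate for their seeds. A region of comoving radius $R$ that collapses on entering the horizon gives a mass of the order of
\begin{equation}
M_H(R)\simeq2.2\times10^{13}M_\odot\,(R/{\rm Mpc})^2 .
\label{MH}
\end{equation}

The difficulty is that perturbations on these scales dissipate and distort the spectrum of the cosmic microwave background (CMB). The chemical potential they generate is \cite{Chluba}
\begin{equation}
\mu\simeq2.2\int_{\hat k>1}\frac{dk}{k}\,\PP_\zeta(k)
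\left[e^{-\hat k/5400}-e^{-(\hat k/31.6)^2}\right],\qquad \hat k\equiv k\,{\rm Mpc},
\label{mu}
\end{equation}
and COBE/FIRAS requires $\mu<4.7\times10^{-5}$ \cite{Fixsen,Bianchini}. Gaussian perturbations need $\PP_\zeta\sim10^{-2}$ to form PBHs, so they cannot give masses above about $10^4M_\odot$ \cite{Kohri}. Quadratic non-Gaussianity of any size hardly changes this conclusion \cite{Byrnes}.

Nakama, Suyama and Yokoyama \cite{NSY} found a way around this limit. In their model a light second field sends a few patches along a different inflationary history, and only those patches acquire a large curvature perturbation. They warned that the resulting PBHs would be clustered and suggested confining the second field as a remedy. It has since been shown that a nearly massless spectator gives an angular correlation of order $10^8$, which is excluded by quasars at $z\sim6$ \cite{Shinohara1,Shinohara2}. More recent constructions use a spectator with a time-dependent mass \cite{Kasai}, a curvaton \cite{Allegrini}, or tunneling in a direction transverse to the inflaton \cite{GVZ,DV,Huang,Varela}. All of them need an additional field.

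Whether one field is enough was left open by Hooper et al.\ \cite{Hooper}. Dave et al.\ \cite{Dave} recently found that the exponential tails of standard single-field models are too light. They also found that the algebraic tails of fractional-power potentials \cite{Hooshangi} can be heavy enough, in an analysis of the one-point distribution with the variance set at the FIRAS limit, $\sigma_\zeta^2\sim10^{-4}$. Balaji et al.\ \cite{Balaji} reproduce the little red dots with $\PP_\zeta\sim10^{-3}$, local non-Gaussianity and subsequent Eddington accretion.

In this paper we give an explicit model with one canonical, minimally coupled field that needs no such enhancement. Its power spectrum is at most $5.2$ times the slow-roll value $\PP_0\simeq2\times10^{-9}$ on every scale. This is about four orders of magnitude below the variance used in \cite{Dave}. The mass and abundance of the PBHs are set by two independent parameters, and the clustering problem of \cite{NSY} does not arise.

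The black holes form from regions in which the inflaton fails to cross a barrier. This channel is due to Atal, Garriga and collaborators \cite{Atal1,Atal2,Escriva}, and it also appears in models with an upward step \cite{Inomata,Cai}. In those works the feature that traps the field also strongly amplifies the spectrum. Our new ingredient is a stage of acceleration before the barrier. It allows the barrier to be so narrow that it selects rare regions without disturbing the others.

In the next section we describe the model and derive its predictions, and in \S3 we summarize and discuss its limitations. The transfer function is calculated in Appendix A, and short-wavelength fluctuations are treated in Appendix B. All results are analytic. We use linear theory and the gradient expansion, except that the passage through the barrier is treated nonlinearly. The final collapse of an inflating region to a black hole is taken from \cite{GVZ,DV}.

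\section{Supermassive black holes formed by reflection of the inflaton}

\subsection{Basic idea}

As in \cite{NSY}, we divide the Universe into common patches A and rare patches B with different histories. With only one field, all patches pass through the same values of $\phi$, and they can differ only in the speed at which they reach a given value. A barrier turns this small difference into a qualitative one: patches A cross it, while the slightly slower patches B are reflected. If the curvature at the top of the barrier is $V''=-m^2$, the crossing times of typical patches differ by less than $1/m$. The barrier then generates a curvature perturbation smaller than $H/m$, which is negligible for large enough $m$.

Making the barrier narrow is not sufficient, however. It responds to all modes with physical momentum $q\lesssim m$, and the vacuum fluctuation of $\dot\phi$ is $q^2/2\pi$ per logarithmic interval. In a slow-roll background the modes with $q\sim m$ would therefore dominate those of Hubble size by a factor $(m/H)^2$. The reflected regions would be far smaller than the Hubble radius, and their surroundings would pull them over the barrier.

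The remedy is to accelerate the inflaton first. The vacuum contribution to $\dot\phi$ remains of order $m^2$, however fast the field moves. In contrast, a curvature perturbation that is already frozen changes the local expansion rate, and hence changes $\dot\phi$ by a \emph{fraction} of order $(k/aH)^2\zeta$. If $\dot\phi$ grows faster than $a^2$, the frozen perturbation eventually dominates. The barrier then acts on a smooth Gaussian field, and the reflected regions are much larger than the Hubble radius.

\subsection{Simple model: A narrow barrier after a steep slope}

We consider Einstein gravity with
\begin{equation}
{\cal L}=-\tfrac12(\partial\phi)^2-V(\phi).
\end{equation}
It is convenient to specify $V$ through the background velocity \cite{SalopekBond}. For any positive function $p(\phi)$, the trajectory $\dot\phi=p(\phi)$ is an exact solution if
\begin{equation}
V=3\Mp^2H^2(\phi)-\tfrac12p^2(\phi),\qquad \frac{dH}{d\phi}=-\frac{p}{2\Mp^2}.
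\label{HJ}
\end{equation}
We will choose $\epsilon=p^2/2H^2\Mp^2\ll1$. We can then treat $H$ as a constant and neglect metric perturbations on flat slices, with relative errors of order $\epsilon$.

Without the barrier, the velocity $p_s$ passes through four stages:
\begin{equation}
p_s=\begin{cases}
p_0, & a<a_0 \quad\text{(slow roll)},\\[2pt]
\dfrac{p_0}{2\lambda+3}\left[(\lambda+3)\left(\dfrac a{a_0}\right)^{\lambda}+\lambda\left(\dfrac{a_0}a\right)^{\lambda+3}\right], & a_0<a<a_1\quad\text{(descent)},\\[10pt]
p_1(a_1/a)^3, & a_1<a<a_b\quad\text{(plateau)},\\[2pt]
p_b, & a_b<a\quad\text{(slow roll)}.
\end{cases}
\label{stages}
\end{equation}
Here $p_s$ is continuous, and the transitions occur at $\phi=0$, $\phi_1$ and $\phi_b$. The corresponding slopes of the potential are
\begin{equation}
V_s'=-3Hp_0,\qquad -3Hp_0-\lambda(\lambda+3)H^2\phi,\qquad 0,\qquad -3Hp_b .
\end{equation}
We write $k_i=a_iH$ and $\alpha=a_b/a_1$, and we fix
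\begin{equation}
\lambda=6,\qquad \alpha=3/2 .
\end{equation}
The barrier is placed at the end of the plateau by setting
\begin{equation}
p^2(\phi)=p_s^2(\phi)\left[1-(1-\delta)\sech^2\frac{\phi-\phi_b}{w}\right],\qquad w=\frac{p_b}{m},
\label{barrier}
\end{equation}
with $\delta\ll1$ and $m\gg H$. By (\ref{HJ}), this adds to the potential a bump $\frac12(1-\delta)p_b^2\sech^2[(\phi-\phi_b)/w]$, up to terms smaller by $H/m$. The background reaches the top with a fraction $\delta$ of its kinetic energy. The corners of $p_s$ at $\phi_1$ and $\phi_b$ are rounded over a field range of order $w$.

The observed tilt is obtained by letting $p_0$ increase slowly, and inflation is ended by steepening the potential well after $\phi_b$. Neither matters for what follows. We denote the slow-roll amplitude just before the descent by
\begin{equation}
\PP_0=\frac{H^4}{4\pi^2p_0^2},
\end{equation}
and use $\PP_0=2\times10^{-9}$ in numerical values.

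\subsection{Perturbations before the barrier}

The potential is at most quadratic in each stage, so the linear mode equation can be solved exactly. We show in Appendix A that the modes which freeze before the end of the descent form a Gaussian field $\zeta_G$ with
\begin{equation}
\PP_{\zeta_G}(k)=\PP_0|T(\kappa)|^2,\qquad \kappa=k/k_0,
\end{equation}
\begin{equation}
|T|^2=\frac1{81}\left[225(1+\kappa^2)\hat\jmath_6^{\,2}-(180+210\kappa^2)\hat\jmath_6\hat\jmath_7+(36+48\kappa^2+\kappa^4)\hat\jmath_7^{\,2}\right].
\label{T2}
\end{equation}
Here $\hat\jmath_l=(2l+1)!!\,j_l(\kappa)/\kappa^l$, and $j_l$ is the spherical Bessel function. The function $|T|^2$ equals unity at $\kappa=0$ and has its maximum, $5.13$, at $\kappa\simeq3.9$. It drops below unity at $\kappa\simeq8$ and then falls as $\kappa^{-12}$. We will need the moments $I_s=\int_0^\infty d\kappa\,\kappa^{2s-1}|T|^2$ for $s=2,3$:
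\begin{equation}
I_2=\frac{24375}{8},\qquad I_3=130130,\qquad k_*\equiv k_0\sqrt{I_3/I_2}\simeq6.54\,k_0 .
\label{moments}
\end{equation}
Thus $\nabla^2\zeta_G$ has variance $\PP_0I_2k_0^4$ and is smooth on scales below $k_*^{-1}$. We take $k_b\gg k_*$, so that these modes are far outside the horizon at the barrier.

Next we find the speed at which each patch arrives. Consider the slices of constant $\phi$. Let $v=\sqrt{-(\partial\phi)^2}$ be the velocity along their normal, and let $\theta=3H+\delta\theta$ be the expansion of that normal. Along a normal curve the field equation is exactly $d(v^2/2+V)/d\phi=-\theta v$. Subtracting the same equation for the background, we find that the excess kinetic energy $e=(v^2-p^2)/2$ obeys
\begin{equation}
\frac{de}{d\phi}=-\frac{6He}{v+p}-v\,\delta\theta .
\label{eeq}
\end{equation}
A slice with curvature perturbation $\zeta$ is displaced in time by $\zeta/H$ from the flat slice, so $\delta\theta=\nabla^2\zeta/(a^2H)$ at leading order in gradients.

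Before the barrier we have $|e|\ll p^2$, and (\ref{eeq}) becomes $d(a^3e)/dt=-ap^2\nabla^2\zeta/H$. This is the usual linear equation for $\zeta$, with $e=-p^2\dot\zeta/H$. Its integral is dominated by the latest times, when $\zeta=\zeta_G$ is frozen. The descent contributes $\int ap^2dt=a_1p_1^2/[(2\lambda+1)H]$, and the plateau contributes $a_1p_1^2(1-\alpha^{-5})/5H$. The fractional deficit of kinetic energy on arrival is therefore
\begin{equation}
u(\mathbf x)\equiv-\frac{2e}{p_b^2}=\frac{2K}{k_b^2}\nabla^2\zeta_G(\mathbf x),\qquad
K=\frac{\alpha^5}{2\lambda+1}+\frac{\alpha^5-1}{5}\simeq1.90 ,
\label{u}
\end{equation}
up to relative corrections of order $(k_*/k_1)^2$. It is a Gaussian field with dispersion
\begin{equation}
\sigma_u=2K\sqrt{\PP_0I_2}\,(k_0/k_b)^2 .
\label{sigmau}
\end{equation}
The slowest patches lie at troughs of $\zeta_G$, where the expansion, and hence the friction, is largest.

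Nonlinear corrections to (\ref{u}) come from the fluctuation $\zeta/H$ of the time at which each stage begins. The velocity changes at a rate of order $\lambda H$, so these corrections have relative size $\lambda\zeta$. Even at the rare sites considered below $|\zeta|\lesssim10^{-3}$, and the correction is at the percent level or less.

\subsection{Passage through the barrier}

Let $L=\ln(1/\delta)$. The barrier is negligible outside $|\phi-\phi_b|<Lw$, and inside this interval $p_s=p_b[1+{\cal O}(LH/m)]$. Crossing times follow from
\begin{equation}
\int\frac{dy}{\sqrt{1-b\sech^2y}}={\rm arcsinh}\frac{\sinh y}{\sqrt{1-b}},\qquad b<1.
\label{integral}
\end{equation}
In particular, the background crosses the interval in a time $\Delta t\simeq3L/m$.

We now show that $e$ is nearly conserved during the passage, even when $v$ differs greatly from $p$. As long as $v\geq0$, the first term of (\ref{eeq}) changes $\ln|e|$ by at most $6H\int d\phi/p=6H\Delta t$. The part of $\delta\theta$ due to $\zeta_G$ changes $e$ by at most about $|\delta\theta|\,p_bLw$, which by (\ref{u}) is again a fraction ${\cal O}(LH/m)$. Hence
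\begin{equation}
v^2=p_b^2\left[1-u-(1-\delta)\sech^2\frac{\phi-\phi_b}{w}\right],
\label{v2}
\end{equation}
where $u$ and $\delta$ carry relative errors ${\cal O}(LH/m)$. The minimum of the bracket is $\delta-u$, so the two histories are
\begin{equation}
\text{A (transmitted):}\quad u<\delta,\qquad\qquad \text{B (reflected):}\quad u>\delta .
\end{equation}
We write the threshold as $\nu=\delta/\sigma_u$.

The delay at the barrier depends on position and therefore adds to $\delta\theta$. At a point with comoving distance $d\lesssim k_*^{-1}$ from the boundary $u=\delta$, the addition is at most of order $1/(ma^2d^2)$. On the way to the top it changes $\delta-u$ by a fraction of at most about $L/(mad)^2$. This matters only in a boundary layer much thinner than the Hubble radius. The effect of vacuum fluctuations is bounded in Appendix B. It is negligible if
\begin{equation}
\nu^2Q\ll1,\qquad Q\equiv\frac{m^2}{\delta\,p_b}.
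\label{Q}
\end{equation}

In the patches A, the extra number of $e$-folds is $H\int d\phi\,(1/v-1/p)$. By (\ref{integral}), the integral of $(1-b\sech^2y)^{-1/2}-1$ over all $y$ is $-\ln(1-b)$. We apply this with $b=(1-\delta)/(1-u)$ for the patch and $b=1-\delta$ for the background. The $\delta N$ formalism \cite{LMS} then gives the final curvature perturbation,
\begin{equation}
\zeta=\zeta_G-\frac Hm\ln\left(1-\frac u\delta\right)+{\cal O}(u).
\label{zeta}
\end{equation}
The last term is the ordinary gradient correction. It does not grow after the barrier, because $p$ never decreases again. A logarithm of this kind is familiar from \cite{Atal1,Atal2}. The difference here is that its argument contains $\nabla^2\zeta_G/\delta$, so that the threshold is independent of the prefactor $H/m$.

In the patches B the field turns around and leaves the barrier with speed $p_b$, up to small corrections. On the plateau it is a free massless field, and
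\begin{equation}
\phi(t)\simeq\phi_b-\frac{p_b}{3H}\left[1-\left(\frac{a_b}{a}\right)^3\right].
\end{equation}
The length of the plateau is $\phi_b-\phi_1=(\alpha^3-1)p_b/3H$. Since $\alpha^3>2$, the field comes to rest on the plateau and does not bounce a second time. Quantum diffusion would need about $(p_b/H^2)^2$ $e$-folds to move it appreciably. These patches therefore keep inflating after inflation has ended elsewhere.

We do not need to solve for the wall between A and B. After $a=a_b$, a signal can travel at most a comoving distance $1/k_b$ in the inflating background. If a patch B has comoving radius $R\gg1/k_b$, its interior within $R-1/k_b$ is trapped whatever the wall does. Likewise, the exterior beyond $R+1/k_b$ ends inflation with the perturbation (\ref{zeta}).

At the end of inflation, each patch B is thus a region of vacuum energy, exponentially larger than its own Hubble radius, inside an almost unperturbed universe. This is the supercritical bubble of \cite{GVZ,DV}. Those works show, in spherical symmetry, that the interior becomes a baby universe and that the parent universe is left with a black hole of mass
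\begin{equation}
M=\gamma M_H(R),
\label{gamma}
\end{equation}
where $\gamma$ is of order unity.

\subsection{Power spectrum and CMB distortion}

We split the logarithm in (\ref{zeta}) into its linear part and a remainder. The linear part multiplies each Fourier mode of $\zeta_G$ by $1-c\kappa^2$, where
\begin{equation}
c=\frac{H}{m\nu\sqrt{\PP_0I_2}} .
\end{equation}
The logarithmic singularity is square integrable and has Gaussian weight $e^{-\nu^2/2}$. For $\nu\gg1$ the remainder is therefore dominated by $(H/m)u^2/2\delta^2$, whose variance is $(H/m)^2/2\nu^4$. It follows that
\begin{equation}
\PP_\zeta(k)=\PP_0|T|^2(1-c\kappa^2)^2+{\cal O}\!\left(\frac{H^2}{m^2\nu^4}\right).
\label{final}
\end{equation}
For the parameters chosen below, $c\simeq5\times10^{-4}$ and the last term is about $10^{-5}\PP_0$. The factor $(1-c\kappa^2)^2$ exceeds unity only for $\kappa\gtrsim60$, where the first term is already below $10^{-10}\PP_0$ and is falling. Modes with $k\gtrsim k_b$ have far less power than $\PP_0$, as shown in Appendix B. Hence
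\begin{equation}
\PP_\zeta(k)\leq5.2\,\PP_0\simeq1.0\times10^{-8}\qquad\text{for all }k .
\label{main}
\end{equation}
The window function in (\ref{mu}) integrates to $4.85$, so for any $k_0$
\begin{equation}
\mu\lesssim1.1\times10^{-7}.
\end{equation}
The $y$ distortion from dissipation is likewise at most about five times its standard value.

The patches B are not included in (\ref{final}). Each launches a sound wave whose energy is of the order of its horizon mass \cite{DVY}. Their contribution to the sky-averaged distortion is then of the order of their volume fraction, which is at most $2\times10^{-13}$ in the examples below.

This result does not conflict with the requirement of a heavy tail found in \cite{NSY,Hooper,Dave}. The tail of (\ref{zeta}) is in fact extremely light, being proportional to $e^{-m\zeta/H}$. The black holes come from the small probability that $\zeta$ has no finite value at all.

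\subsection{Abundance, mass function and clustering}

The patches B are the regions around the peaks of $u$ higher than $\nu\sigma_u$. For $\nu\gg1$ their number density is \cite{BBKS}
\begin{equation}
n_{\rm BH}=\frac1{4\pi^2}\left(\frac{k_*^2}{3}\right)^{3/2}(\nu^2-1)e^{-\nu^2/2}
\simeq1.36\,k_0^3(\nu^2-1)e^{-\nu^2/2}.
\label{n}
\end{equation}
High peaks are spherical up to corrections of order $1/\nu$. A peak of height $\nu+s/\nu$ has the profile $u/\sigma_u\simeq(\nu+s/\nu)(1-k_*^2r^2/6)$, so it exceeds the threshold within
\begin{equation}
R^2=sR_*^2,\qquad R_*=\frac{\sqrt6}{\nu k_*}.
\end{equation}
By (\ref{n}), the density of peaks higher than $\nu+s/\nu$ is $n_{\rm BH}e^{-s}$ at leading order. Since $M\propto R^2$, the mass function is exponential:
\begin{equation}
\frac{dn_{\rm BH}}{dM}=\frac{n_{\rm BH}}{M_*}e^{-M/M_*},\qquad
M_*=\gamma M_H(R_*)\simeq\frac{3.1\times10^{12}\gamma}{\nu^2\hat k_0^2}M_\odot .
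\label{massfunction}
\end{equation}
It applies for $R\gg1/k_b$, which includes nearly all patches when $k_bR_*\gg1$. Equations (\ref{n}) and (\ref{massfunction}) determine $k_0$ and $\nu$, and hence $\delta$, from the desired mass and abundance.

To find the clustering, we need the normalized correlation function of $u$,
\begin{equation}
\psi(r)=\frac1{I_2}\int_0^\infty d\kappa\,\kappa^3|T|^2\,\frac{\sin\kappa k_0r}{\kappa k_0r}
\simeq-\frac{2}{I_2(k_0r)^4}\qquad(k_0r\gg1).
\end{equation}
The asymptotic form is fixed by the behavior at $\kappa=0$, where $T=1$, through the regulated integral $\int_0^\infty\kappa^2\sin(\kappa\rho)\,d\kappa=-2/\rho^3$. The correlation function of high peaks is $\nu^2\psi$ when this is small \cite{BBKS}. For $\nu\simeq7.5$,
\begin{equation}
\xi_{\rm BH}(r)\simeq-\frac{0.04}{(k_0r)^4}.
\label{xi}
\end{equation}
This is below $10^{-8}$ in magnitude at the separations $r\gtrsim30\,$Mpc tested in \cite{Shinohara2}, for all the examples below.

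Equation (\ref{xi}) is the correlation in excess of the ordinary adiabatic one. A mode that leaves the horizon during the first slow-roll stage acts locally as a rescaling of coordinates, up to the Laplacian term just calculated. It therefore cannot change the number of PBHs per photon, and it generates no large-scale isocurvature perturbation. This is the essential difference from a light spectator, whose long modes shift the threshold directly.

\subsection{Choice of parameters}

The derivation above requires
\begin{equation}
k_bR_*\gg1,\qquad c\,\frac{k_*^2}{k_0^2}\ll1,\qquad \nu^2L\frac Hm\ll1,\qquad \nu^2Q\ll1,\qquad \epsilon(a_1)\ll1 .
\label{conditions}
\end{equation}
These conditions can always be met together. Put $Z=k_b/k_0$. From (\ref{stages}) and (\ref{sigmau}),
\begin{equation}
\frac{\delta\,p_b}{H^2}=\frac{\nu K\sqrt{I_2}}{\pi}\,\frac{\lambda+3}{2\lambda+3}\,\frac{Z^{\lambda-2}}{\alpha^{\lambda+3}},
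\end{equation}
which grows as $Z^4$ and does not depend on $\PP_0$. If we take $m/H\propto Z$, the first four conditions all improve without limit as $Z$ increases. The last is then met by lowering $H/\Mp$ at fixed $p/H^2$. The mechanism itself thus sets no lower limit on $\PP_0$, as long as the energy scale remains high enough for reheating.

As an example we take
\begin{equation}
a_1/a_0=10^3\quad(Z=1500),\qquad m=10^5H,\qquad H=10^{-23}\Mp .
\end{equation}
Then $p_0=3.6\times10^3H^2$, $p_1=2.1\times10^{21}H^2$, $p_b=6.3\times10^{20}H^2$ and $\sigma_u=4.2\times10^{-9}$. For $\nu=7.7$, the five quantities in (\ref{conditions}) are
\begin{equation}
73,\qquad 0.02,\qquad 0.01,\qquad 0.03,\qquad 2\times10^{-4}.
\end{equation}
The energy scale is $V^{1/4}\simeq10^7\,$GeV. With prompt reheating, about twenty $e$-folds remain after the barrier, and the field excursion during them is sub-Planckian. The remaining parameters are given in Table~\ref{table}. The percent-level errors in the threshold change $n_{\rm BH}$ by a factor of order unity at fixed $\delta$, and can be absorbed by a percent-level shift of $\delta$.

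\begin{table}[h]
\centering
\begin{tabular}{cc|cccc}
$M_*/M_\odot$ & $n_{\rm BH}\,{\rm Mpc}^3$ & $\nu$ & $\delta$ & $\hat k_0$ & cutoff, $8\hat k_0$\\ \hline
$10^6$ & $10^{-4}$ & 7.7 & $3.2\times10^{-8}$ & 230 & 1800\\
$10^7$ & $10^{-4}$ & 7.3 & $3.0\times10^{-8}$ & 76 & 610\\
$10^8$ & $10^{-7}$ & 7.7 & $3.2\times10^{-8}$ & 23 & 180\\
$10^{10}$ & $10^{-9}$ & 7.4 & $3.1\times10^{-8}$ & 2.4 & 19
\end{tabular}
\caption{Parameters for a given mean initial mass and number density, with $\gamma=1$. For other $\gamma$, $k_0$ scales approximately as $\gamma^{1/2}$. All rows satisfy the distortion and clustering limits. The last row corresponds to the fiducial values of \cite{NSY}, but its cutoff lies on observed scales (see \S3).}
\label{table}
\end{table}

\section{Summary and discussion}

We have constructed a canonical single-field model that produces PBHs of $10^6M_\odot$ and above, at the abundance of the little red dots, with $\PP_\zeta\lesssim10^{-8}$ and $\mu\lesssim10^{-7}$. A stage of acceleration lets the frozen slow-roll perturbation dominate the vacuum noise in the velocity of the inflaton. A narrow barrier then separates the patches into two histories, as envisaged in \cite{NSY}, with no second field and no appreciable initial clustering. One consequence is that even a future measurement of $\mu$ near its standard value would not by itself exclude supermassive PBHs from single-field inflation.

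The model can be tested through small-scale structure. The spectrum has a bump of a factor of five at $4k_0$ and a cutoff near $8k_0$, and both are tied to the seed mass by (\ref{massfunction}). The Lyman-$\alpha$ forest and dwarf galaxies probe wave numbers up to about $40$ and $90\,{\rm Mpc}^{-1}$, while strong lensing and stellar streams reach a few hundred ${\rm Mpc}^{-1}$ \cite{Nadler}. For $M_*\lesssim10^7M_\odot$ the feature lies at or beyond the edge of this range. For $M_*\sim10^8M_\odot$ it is within reach, and a comparison with data is needed. For $M_*\sim10^{10}M_\odot$ it would remove power that is observed, so we do not claim that case to be viable. The most massive quasars must therefore gain part of their mass by accretion. In the second row of Table~\ref{table}, for instance, one seed per ${\rm Gpc}^3$ is born heavier than $M_*\ln10^5\simeq10^8M_\odot$.

The model has other limitations. The height of the barrier must match the incoming kinetic energy to three parts in $10^8$, and fixing the abundance within a factor of $e$ requires a precision $\delta/\nu^2\sim5\times10^{-10}$. We have no symmetry that explains this. The factor $\gamma$ is known only for spherical bubbles, and a simulation of the present model would sharpen the mass function. Finally, we have not considered the limits from accretion onto the PBHs, which apply to primordial seeds of any origin.

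\section*{Appendix A: Transfer function and its moments}

We match the mode functions across $\phi=0$, as is usual for piecewise potentials \cite{Starobinsky}. Let $x=k/aH$ and $n=\lambda+1$. In units of $H/\sqrt{2k^3}$, the Bunch--Davies mode before the descent is $\delta\phi=(1-ix)e^{ix}$, with $\delta\phi_x=xe^{ix}$. During the descent it obeys
\begin{equation}
\delta\phi_{xx}-\frac2x\delta\phi_x+\left[1-\frac{\lambda(\lambda+3)}{x^2}\right]\delta\phi=0 .
\end{equation}
Both $\delta\phi$ and $\delta\phi_x$ are continuous at $x=\kappa$, because $V'$ is continuous at $\phi=0$.

The decaying solution is $f=x^2j_n(x)$, and $W=(\delta\phi f_x-\delta\phi_xf)/x^2$ is conserved. At late times $\delta\phi\to Cx^{-\lambda}$ and $f\to x^{n+2}/(2n+1)!!$, so that $W=C/(2n-1)!!$. Evaluating $W$ at $x=\kappa$, with $f_x=x^2j_{n-1}-(n-1)xj_n$, we find
\begin{equation}
C=(2n-1)!!\,e^{i\kappa}\left[(1-i\kappa)\left(j_{n-1}-\frac{n-1}{\kappa}j_n\right)-\kappa j_n\right].
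\end{equation}
At late times we also have $p=p_0\frac{n+2}{2n+1}(\kappa/x)^\lambda$. The ratio of $\zeta_G=-H\delta\phi/p$ to its slow-roll value is therefore
\begin{equation}
T=\frac{e^{i\kappa}}{n+2}\Big\{(1-i\kappa)\big[(2n+1)\hat\jmath_{n-1}-(n-1)\hat\jmath_n\big]-\kappa^2\hat\jmath_n\Big\}.
\end{equation}
For $n=7$ this gives (\ref{T2}). The power series of $\hat\jmath_l$ gives $|T|^2=5.11$, $5.13$ and $5.12$ at $\kappa^2=14$, $15$ and $16$, respectively. At large $\kappa$, $|T|\simeq(15!!/9)\,\kappa^{-6}$.

The moments follow from the Weber--Schafheitlin integral \cite{DLMF}, which takes the form
\begin{align}
{\cal M}_{ll'}(s)&\equiv\int_0^\infty d\kappa\,\kappa^{2s-1}\hat\jmath_l\hat\jmath_{l'}\nonumber\\
&=\frac{(s-1)!}{2}\,\frac{(2l+1)!!}{(2l+1-2s)!!}\,\frac{(2l'+1)!!}{(2l'+1-2s)!!}\,\frac{(l+l'+1-2s)!}{(l+l'+1-s)!}
\end{align}
for integers $1\leq s\leq\min(l,l')$. The values we need are
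\begin{center}
\begin{tabular}{c|cccc}
$s$ & 2 & 3 & 4 & 5\\ \hline
${\cal M}_{66}$ & 92.95 & 2300.5125 & 80517.9375 & \\
${\cal M}_{67}$ & 105.625 & 2788.5 & 103523.0625 & \\
${\cal M}_{77}$ & 121.875 & 3485.625 & 141167.8125 & 7246614.375
\end{tabular}
\end{center}
Substituting them into
\begin{align}
81I_s={}&225\left[{\cal M}_{66}(s)+{\cal M}_{66}(s+1)\right]-180{\cal M}_{67}(s)-210{\cal M}_{67}(s+1)\nonumber\\
&+36{\cal M}_{77}(s)+48{\cal M}_{77}(s+1)+{\cal M}_{77}(s+2)
\end{align}
gives $81I_2=246796.875$ and $81I_3=10540530$, which is (\ref{moments}). The moment $I_4$ also converges, so $u$ is smooth enough for peak theory.

\section*{Appendix B: Short-wavelength fluctuations at the barrier}

Here we treat the modes with $k\geq k_b$. We must show that they do not spoil the threshold, do not react back on the background, and do not enhance the final spectrum.

Let $q=k/a$. The mode equation is $\ddot\zeta_k+(3H+2\dot p/p)\dot\zeta_k+q^2\zeta_k=0$. We define
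\begin{equation}
\EE_k=\frac{k^3}{2\pi^2H^2}\left(|\dot\zeta_k|^2+q^2|\zeta_k|^2\right).
\end{equation}
This is the variance, per logarithmic interval, of the fractional perturbation of the velocity plus that of the tilt of the constant-$\phi$ slices. With $z=ap$, the mode equation gives
\begin{equation}
\frac{d}{dt}\left(a^2\EE_k\right)=-4\,\frac{\dot z}{z}\,\frac{k^3a^2}{2\pi^2H^2}|\dot\zeta_k|^2 .
\end{equation}
Hence $a^2\EE_k$ cannot increase while $z$ increases, and $a^2z^4\EE_k$ cannot increase while $z$ decreases. This holds for every $k$, however abruptly $p$ varies.

In our model $z$ decreases only on the plateau, where $z\propto a^{-2}$, and on the way up the barrier, where it falls by $\delta^{1/2}$. Up to factors $1+{\cal O}(LH/m)$, we obtain
\begin{align}
(p/p_b)^4\,\EE_k&\leq\alpha^6\EE_k(a_1) &&\text{on the way up},\label{up}\\
\EE_k&\leq\delta^{-2}\alpha^6\EE_k(a_1) &&\text{at all later times}.\label{later}
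\end{align}

The junction at $\phi=0$ excites these modes only with Bogoliubov coefficients of order $\lambda^2k_0^2/k^2$. The associated energy density is of order $\lambda^4H^4$, up to a logarithm, and is negligible compared with $p_0^2\sim10^7H^4$. During the descent we may therefore take $\delta\phi=x^2h_n(x)$, where $h_n$ is the spherical Hankel function. Using $p_1=\alpha^3p_b$, we find
\begin{equation}
\alpha^6\EE_k(a_1)=\frac{\alpha^4q_b^4}{2\pi^2p_b^2}\,g(k/k_1),\qquad
g(x)=\frac{x^2}{2}\left(|h_n|^2+|h_{n-1}|^2\right),
\label{initial}
\end{equation}
where $q_b=k/a_b$. The function $g$ decreases to unity for $x\gg n$, and $g<10^8$ for $k\geq k_b$. The range in which $g$ differs from unity is negligible in the integrals below, which are dominated by $q_b\sim m=10^5H$.

On the barrier $V''\geq-m^2$ to leading order, so only modes with $q_b<m$ are unstable. Modes with $q_b\gg m$ follow the smooth background adiabatically. Their effect is a one-loop correction to the potential of order $m^4$. This is a fraction $\delta Q^2$ of the margin $\delta p_b^2$ and can be ignored. We therefore integrate over $q_b\lesssim m$.

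First, the fluctuation of $u$ on the way up is $2(p/p_b)^2\dot\zeta/H$. By (\ref{up}) and (\ref{initial}), its root mean square satisfies
\begin{equation}
\Delta u\lesssim\frac{\alpha^2m^2}{\sqrt2\,\pi p_b}\simeq0.5\,Q\,\delta .
\end{equation}
A typical patch B exceeds the threshold by $\delta/\nu^2$, which leads to the condition (\ref{Q}). In our example $Q\simeq5\times10^{-4}$, so this margin is more than sixty times $\Delta u$. The margin of a typical patch A is about four thousand times $\Delta u$.

Second, (\ref{later}) gives
\begin{equation}
\int d\ln k\;\EE_k\lesssim\frac{\alpha^4Q^2}{8\pi^2}\simeq2\times10^{-8}.
\end{equation}
This bounds the fraction of the kinetic energy that is converted into particles. Backreaction is therefore negligible. The dependence of this loss on $u$ can add to $\zeta$ only a term of the same order, far below $\sqrt{\PP_0}$.

For a patch B it is simpler to use $\delta\phi$, whose growth rate is at most $m$. Near the top, (\ref{v2}) gives $\phi_b-\phi\simeq w\sqrt{u-\delta}\cosh mt$, so the unstable region is occupied for a time of about $m^{-1}\ln[1/(u-\delta)]$. The amplification is thus at most of order $1/(u-\delta)\sim\nu^2/\delta$, and the outgoing waves have $\delta\phi\lesssim\nu^2Q\,w\ll w$. On the plateau they redshift freely and cannot carry the field back over the barrier.

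Third, after the barrier $p=p_b$, and $\zeta_k$ is a combination of $\cos x+x\sin x$ and $f=\sin x-x\cos x$. Its final value is the conserved quantity $(\zeta_kf_x-\zeta_{k,x}f)/x^2$. Since $f^2+f_x^2\leq(1+x)^2$, the Cauchy--Schwarz inequality gives $\PP_\zeta\leq4\EE_k/x^4$ for $x\geq1$, with $\EE_k$ and $x$ evaluated just after the barrier. Using (\ref{later}) and (\ref{initial}), we obtain
\begin{equation}
\PP_\zeta(k)\leq\frac{2\alpha^4g}{\pi^2}\left(\frac{QH^2}{m^2}\right)^2<10^{-18}\qquad(k\geq k_b).
\end{equation}
This completes the derivation of (\ref{main}).

\end{document}
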